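\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{eg}{Example}

\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Num}{\#\mathrm{Classes}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceiling}[1]{\lceil #1 \rceil}


\begin{document}
\title[Short proofs for adjacent transformations]{Short Proofs for Equivalence
Classes of Permutations under Adjacent Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two permutations equivalent if one can be turned into the other by
repeatedly rearranging three adjacent entries among the patterns $123$, $132$
and $321$. Linton, Propp, Roby and West found the size of the class of the
identity. We give a short proof of their formula by examining the
lexicographically least member of a class. It rests on a single four-letter
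rule, checks no small cases, and treats odd and even lengths together. We also
give short proofs of their three other theorems on adjacent transformations,
whose answers are a product of two factorials, a central binomial coefficient,
and the number of involutions.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:int}

A list of patterns of length three defines an equivalence relation on $S_n$:
wherever three adjacent entries form a listed pattern, they may be rearranged
to form any other pattern on the list. The model for such relations is Knuth
equivalence~\cite{Knuth}. Their systematic study was begun by Linton, Propp,
Roby and West~\cite{LPRW}, whose theorems on adjacent entries we reprove here.

For instance, the list $\{123,132,321\}$ permits the two steps below, in which
the affected entries are printed in \textbf{bold}:
\begin{eqnarray*}
3\mathbf{146}25 &\rightarrow& 3\mathbf{641}25\\
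364\mathbf{125} &\rightarrow& 364\mathbf{152}
\end{eqnarray*}
The first replaces a $123$ by a $321$, and the second a $123$ by a $132$.

We regard permutations as words and call their entries \emph{letters}. A
\emph{factor} is a run of adjacent letters, and its \emph{pattern} is the
permutation with the same relative order. Given $P\subseteq S_3$, a
\emph{move} rearranges a factor with pattern in $P$ so that its pattern is
again in $P$. Moves are reversible. We write $\pi\sim\sigma$ if a sequence of
moves joins $\pi$ to $\sigma$, $\Eq(\pi,P)$ for the class of $\pi$, and
$\Num(n,P)$ for the number of classes in $S_n$. The identity is
$\iota_n=12\cdots n$. With the numbering of~\cite{LPRW}, the lists we need are
\[
\begin{array}{lll}
P_1=\{123,132\}, & P_2=\{123,213\}, & P_3=\{123,132,213\},\\[2pt]
P_4=\{123,321\}, & P_5=\{123,132,321\}. &
\end{array}
\]

The paper~\cite{LPRW} does not label one result as its main theorem, but it
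singles out its section on adjacent transformations, which contains four
theorems. We take as the main one the formula for $\#\Eq(\iota_n,P_5)$, and
prove it in Section~\ref{sec:main}. The other three are proved in
Section~\ref{sec:other}. All four statements are known; our contribution is
the proofs, which rely on no cited result.

The original proof for $P_5$ first sorts the permutations that begin with $1$.
It then drives the letter $1$ to the front by examining the five letters around
it. This step relies on a separate verification of the case $n=5$ and on a
procedure for fetching the letter $2$. Even $n$ needs a further argument, which
carries a decreasing factor through an alternating stretch.

Kuszmaul~\cite[\S2.1]{Kus13} later described all the $P_5$-classes, and the
formula can be recovered from his description. His proof is an induction from
the base cases $n\le5$, through a general theorem based on stooge sort. Our
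proof keeps the two invariants found in~\cite{LPRW} and replaces everything
else by one rule on four letters. Choosing lexicographically least
representatives is a standard device, used for related relations
in~\cite{CQ,Kus14}. The point here is that this one rule already dictates the
shape of the representative.

For $P_2$ we keep the description of the class given in~\cite{LPRW}, which
Kuszmaul and Zhou~\cite{KZ} extended to longer patterns, and shorten the proof
that its members are all equivalent. For $P_4$ the original proof uses direct
sums of $321$-avoiding blocks, a case analysis, and Catalan generating
functions. We instead insert the largest letter, in the manner of a generating
tree~\cite{West}, and need only Pascal's triangle. Further lists of patterns
are treated by Pierrot, Rossin and West~\cite{PRW}.

Up to reversal of words, $P_3$ defines the Chinese monoid, and the theorem on
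it goes back to Cassaigne, Espie, Krob, Novelli and Hivert~\cite{Chinese}.
Other approaches to its classes use Gr\"obner--Shirshov bases~\cite{CQ} and
Hecke atoms~\cite{HMP}. We use the canonical words of~\cite{Chinese,LPRW} and
tell them apart by matching brackets. This is an elementary form of an idea of
Jaszu\'nska and Okni\'nski~\cite{JO}, who represent the Chinese monoid in a
product of bicyclic monoids and copies of $\mathbb{Z}$; see also~\cite{IM}.
Our proof that the classes have odd size condenses the binary trees
of~\cite{LPRW} into one swap. Figure~\ref{fig:sum} lists the results.

\begin{figure}[h]
\caption{Summary of Results}\label{fig:sum}
\medskip
\begin{small}
\begin{tabular}{|l|l|l|l|}
\hline
Patterns & Result & In \cite{LPRW} & Here\\
\hline
$123,132,321$ & size of the class of $\iota_n$, by parity of $n$
 & Thm.~11 & Thm.~\ref{thm:P5}\\
$123,213$ & class of $\iota_n$: product of two factorials
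 & Thm.~10 & Thm.~\ref{thm:P2}\\
$123,321$ & class of $\iota_n$: central binomial coefficient
 & Thm.~12 & Thm.~\ref{thm:P4}\\
$123,132,213$ & one class per involution, each of odd size
 & Thm.~13 & Thm.~\ref{thm:P3}\\
\hline
\end{tabular}
\end{small}
\end{figure}

A permutation is \emph{isolated} if it is alone in its class. It is
\emph{least} (respectively \emph{greatest}) if it comes first (last) in its
class in lexicographic order. Moves made inside a factor are also moves on the
whole word, which gives the following observation.

\begin{propo}\label{propo:lex}
No factor of a least permutation is equivalent to a lexicographically smaller
word. No factor of a greatest permutation is equivalent to a larger one.
\end{propo}

\section{Adjacent transformations among $123$, $132$ and $321$}\label{sec:main}

Call a permutation \emph{admissible} if the letter $1$ is in an odd position
and the letter $2$ is not an even distance to the left of $1$. Let
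$\mathcal{A}_n$ be the set of admissible permutations in $S_n$. Let
$\mathcal{X}_n$ be the set of permutations in $S_n$ of the form
\[
x_1y_1\,x_2y_2\cdots x_ry_r\,1\,2,
\qquad r\ge1,\quad x_1>\dots>x_r,\quad x_i<y_i \text{ for all } i.
\]
Thus $\mathcal{X}_n\subseteq\mathcal{A}_n$, and $\mathcal{X}_n$ is empty when
$n$ is odd.

\begin{theorem}\label{thm:P5}
For $n\ge3$ we have $\Eq(\iota_n,P_5)=\mathcal{A}_n\setminus\mathcal{X}_n$.
Consequently, with $(2k-3)!!=1\cdot3\cdots(2k-3)$,
\[
\#\Eq(\iota_n,P_5)=
\begin{cases}
\frac32\,k(k+1)\,(2k-1)! & \text{if } n=2k+1,\\[3pt]
\frac32\,k\bigl(k-\frac13\bigr)(2k-2)!-(2k-3)!! & \text{if } n=2k.
\end{cases}
\]
\end{theorem}

\begin{proof}
\textit{Stage~1: The class lies in $\mathcal{A}_n\setminus\mathcal{X}_n$.}
In each of $123$, $132$ and $321$ the smallest letter is at an end. So a move
preserves the parity of the position of the smallest letter it involves, and in
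particular that of $1$. If $2$ is an even distance to the left of $1$, no move
involves both, since the factor would have pattern $231$. Both letters then keep
their parities and their order, so $2$ remains an even distance to the left of
$1$. As moves are reversible, $\mathcal{A}_n$ is a union of classes, and it
contains $\iota_n$.

In a member of $\mathcal{X}_n$, every factor of length three either has pattern
$231$ or has its smallest letter in the middle. Hence the members of
$\mathcal{X}_n$ are isolated, and none is equivalent to $\iota_n$.

\textit{Stage~2: A least admissible permutation is $\iota_n$ or lies in
$\mathcal{X}_n$.} We use the following rule:
\begin{equation}\label{eqn:rule}
\text{if $a<b$ and $d<\min(b,c)$, then $abcd\sim adcb$ or $abcd\sim adbc$.}
\end{equation}
Indeed, $abcd\to adcb$ is a move if $b>c$, and $abcd\to acbd\to adbc$ is a pair
of moves if $b<c$. Either way the word becomes lexicographically smaller.

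Let $\pi$ be least and admissible. By Proposition~\ref{propo:lex} it has no
factor with pattern $132$ or $321$, and no factor to which \eqref{eqn:rule}
applies. If an increasing factor $abc$ is followed by a letter $d$, then $d<b$
is excluded by \eqref{eqn:rule}, and $b<d<c$ would make $bcd$ a $132$. So
$d>c$. Therefore \emph{once $\pi$ has two consecutive ascents, it increases to
the end}.

Since $1$ does not begin a $132$, the letters after $1$ form an increasing word
$t$, possibly empty. The prefix ending with $1$ has neither two consecutive
ascents nor two consecutive descents, and its length is odd. Hence
\[
\pi=x_1y_1\cdots x_ry_r\,1\,t,\qquad x_1<y_1>x_2<\dots>x_r<y_r>1,
\]
and $x_1>\dots>x_r$ because there is no $132$. If $r=0$, then $\pi=\iota_n$.

Suppose $r\ge1$. The letter $2$ is not an $x_i$, by admissibility, and is not a
$y_i$, since $y_i>x_i>1$. So $t$ begins with $2$. If a letter $z$ followed this
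$2$, then
\[
x_r\,y_r\,1\,2\,z\;\sim\;x_r\,y_r\,z\,2\,1,
\]
and \eqref{eqn:rule} applied to $x_ry_rz\,2$ would bring $2$ into the place of
$y_r$. This contradicts the minimality of $\pi$. So $t=2$ and
$\pi\in\mathcal{X}_n$.

Now any $\sigma\in\mathcal{A}_n\setminus\mathcal{X}_n$ is equivalent to a least
permutation. That permutation is admissible, and it is not one of the isolated
members of $\mathcal{X}_n$, so it is $\iota_n$.

\textit{Stage~3: Counting.} There are $m=\ceiling{n/2}$ odd positions. Of the
$m(n-1)$ ways to place $1$ in an odd position and $2$ elsewhere, exactly
$\binom m2$ are inadmissible. Thus
\[
\#\mathcal{A}_n=\Bigl(m(n-1)-\tbinom m2\Bigr)(n-2)!.
\]
The first factor is $\frac32k(k+1)$ for $n=2k+1$, and $\frac32k(k-\frac13)$ for
$n=2k$. In the even case a member of $\mathcal{X}_n$ amounts to a partition of
$\{3,\dots,2k\}$ into pairs $\{x_i,y_i\}$, and there are $(2k-3)!!$ of these.
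\end{proof}

\begin{eg}
Stage~2 is also a sorting procedure. Starting from $45132$ it gives
\begin{align*}
45\mathbf{132}&\to45\mathbf{123}\to4\mathbf{532}1\to4\mathbf{235}1
\to42\mathbf{531}\\
&\to\mathbf{421}35\to1\mathbf{243}5\to12345,
\end{align*}
where the bold letters are the next to be rearranged. For $n=3,\dots,8$ the
formula gives $3,9,54,285,2160,15825$.
\end{eg}

\section{Other adjacent transformations}\label{sec:other}

The same approach handles $P_2$, with greatest permutations in place of least
ones.

\begin{theorem}\label{thm:P2}
$\#\Eq(\iota_n,P_2)=\floor{n/2}!\,\ceiling{n/2}!$ for $n\ge1$.
\end{theorem}

\begin{proof}
Reversing and complementing fixes $\iota_n$ and exchanges $P_2$ with $P_1$, so
we work with $P_1$. Its moves are $axy\to ayx$ with $a<\min(x,y)$.

Let $\mathcal{B}_n$ consist of the permutations in which every letter $i$ has
position at most $2i-1$. It contains $\iota_n$. It is closed under moves,
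because only $x$ travels right, and it lands in a position at most
$(2a-1)+2\le2x-1$. If we place the letters in increasing order, then $i$ has
$\min(i,n+1-i)$ available positions. Hence
$\#\mathcal{B}_n=\floor{n/2}!\,\ceiling{n/2}!$, and it suffices to show that
$\mathcal{B}_n$ has only one greatest permutation.

A greatest $\pi\in\mathcal{B}_n$ has no factor with pattern $123$. It also has
no factor $axby$ with $a<b<x<y$, because
\[
axby\to abxy\to abyx\to aybx.
\]
We have $\pi_1=1$. Suppose that $\pi_1,\pi_3,\dots,\pi_{2r-1}$ are
$1,2,\dots,r$ and that $2r\le n$. The second restriction gives
$\pi_2>\pi_4>\dots>\pi_{2r}>r$. If $2r<n$, then $\pi_{2r}\neq r+1$, or else
$r,\,r+1,\,\pi_{2r+1}$ would form a $123$. So $r+1$ is not among the first $2r$
letters, and $\pi_{2r+1}=r+1$ by the definition of $\mathcal{B}_n$. By
induction, $\pi=1,n,2,n-1,3,\dots$.
\end{proof}

For the next theorem we build the class one letter at a time. We take
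$\binom ab=0$ whenever $a<b$, even if $a$ is negative.

\begin{theorem}\label{thm:P4}
$\#\Eq(\iota_n,P_4)=\dbinom{n-1}{\floor{(n-1)/2}}$ for $n\ge1$.
\end{theorem}

\begin{proof}
For $j\ge0$, call $\pi$ \emph{$j$-open} if it ends with $j$ ascending pairs:
\[
\pi=u\,a_1b_1\cdots a_jb_j,\qquad a_i<b_i\text{ for all }i.
\]
The $b_i$ are the \emph{tops} of these pairs. If such a $\pi$ lies in
$S_{n-1}$, we can append $n$ and slide it left by $j$ moves $123\to321$,
obtaining
\[
\pi^{(j)}=u\,n\,b_1a_1\cdots b_ja_j.
\]
This word determines $\pi$ and $j$. Put $\mathcal{E}_1=\{1\}$, and let
$\mathcal{E}_n$ consist of all $\pi^{(j)}$ with $j\ge0$ and
$\pi\in\mathcal{E}_{n-1}$ a $j$-open permutation. By induction
$\mathcal{E}_n\subseteq\Eq(\iota_n,P_4)$ and $\iota_n\in\mathcal{E}_n$.

\textit{Stage~1: The $j$-open members.} We show by induction on $n$ that the
tops of a $j$-open member of $\mathcal{E}_n$ increase from left to right. This
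is trivial if $n\le2$ or $j=0$, so let $n\ge3$ and $j\ge1$. A member of
$\mathcal{E}_n$ that ends with an ascent ends with $n$. It therefore equals
$\sigma^{(i)}n$ for a unique $i$ and a unique $i$-open
$\sigma\in\mathcal{E}_{n-2}$. Conversely, all such words lie in
$\mathcal{E}_n$.

If $i=0$, the word is $\sigma\,(n-1)\,n$. It is $j$-open exactly when $\sigma$
is $(j-1)$-open, and then its tops increase. If $i\ge1$, write
$\sigma=u\,a_1b_1\cdots a_ib_i$, where $b_1<\dots<b_i$ by induction. Grouped in
pairs from the right, the word is
\[
u\;[\,n-1,\,b_1\,]\,[\,a_1,b_2\,]\cdots[\,a_{i-1},b_i\,]\,[\,a_i,n\,].
\]
The last $i$ pairs ascend and have increasing tops, while the pair before them
descends. So the word is $j$-open exactly when $i\ge j$, and again its tops
increase.

\textit{Stage~2: $\mathcal{E}_n$ is closed under moves.} We use induction on
$n$, the case $n=1$ being trivial. Consider a monotone factor of length three
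in $\pi^{(j)}=u\,n\,b_1a_1\cdots b_ja_j$. It cannot have $n$ in the middle. It
cannot lie to the right of $n$, since Stage~1 gives $b_i>a_i<b_{i+1}$. If it
begins with $n$, reversing it gives $\pi^{(j-1)}$. If it ends with $n$, then
$\pi$ is $(j+1)$-open and reversing it gives $\pi^{(j+1)}$. Otherwise it lies
in $u$. Reversing it then gives $\rho^{(j)}$, where $\rho$ comes from $\pi$ by
the same move and so belongs to $\mathcal{E}_{n-1}$. Hence
$\mathcal{E}_n=\Eq(\iota_n,P_4)$.

\textit{Stage~3: Counting.} Let $e(n,j)$ be the number of $j$-open members of
$\mathcal{E}_n$. For $n\ge3$, the definition of $\mathcal{E}_n$ and the two
cases of Stage~1 give
\[
e(n,0)=\sum_{i\ge0}e(n-1,i),\qquad
e(n,j)=\sum_{i\ge j-1}e(n-2,i)\quad(j\ge1).
\]
We claim that
\begin{equation}\label{eqn:e}
e(n,j)=\binom{n-1-j}{\floor{(n-1)/2}}.
\end{equation}
This holds for $\mathcal{E}_1=\{1\}$ and $\mathcal{E}_2=\{12\}$. By induction
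and the identity $\sum_{s\le a}\binom sb=\binom{a+1}{b+1}$, the second sum
equals the right side of \eqref{eqn:e}, and the first equals
$\binom{n-1}{\floor{n/2}}=\binom{n-1}{\floor{(n-1)/2}}$. This proves
\eqref{eqn:e}, and the theorem is the case $j=0$.
\end{proof}

\begin{eg}
We have $\mathcal{E}_4=\{1234,1432,3214\}$. Inserting $5$ into $1234$ gives
$12345$, $12543$ and $52143$. The word $1432$ gives only $14325$, and $3214$
gives $32145$ and $32541$. These are the $\binom42=6$ members of
$\mathcal{E}_5$.
\end{eg}

The last theorem concerns all the classes at once.

\begin{theorem}\label{thm:P3}
(a) $\Num(n,P_3)$ is the number of involutions in $S_n$.

(b) $\#\Eq(\pi,P_3)$ is odd for every $\pi\in S_n$.
\end{theorem}

\begin{proof}
Call a word with distinct letters \emph{canonical} if it is empty, or if its
largest letter is in position $1$ or $2$ and the rest of the word after that
letter is canonical. A canonical permutation is thus a sequence of
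\emph{blocks}, each a single letter or an ascending pair, whose last letters
decrease. Reading the blocks as cycles gives a bijection with the involutions.

\textit{Stage~1: Every class contains a canonical word.} If $a<b<n$, both $abn$
and $ban$ may be replaced by $anb$. So we can move $n$ left until it is in
position $1$ or $2$, and then repeat the process on the letters after it.

\textit{Stage~2: No class contains two.} Fix $0\le p<q\le n+1$. In $\pi$,
replace each letter $\le p$ by an opening bracket and each letter $\ge q$ by a
closing bracket, and erase the other letters. Let $m_{p,q}(\pi)$ be the number
of matched pairs of brackets. This is the number of times an adjacent pair
``$(\,)$'' can be cancelled, in any order, before none is left.

Moves preserve $m_{p,q}$. To see this, take the factors $abc$, $acb$ and $bac$
with $a<b<c$. If the three letters do not supply brackets of both kinds, the
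three factors give the same string. Otherwise $a$ opens and $c$ closes, and
one cancellation reduces each string to whatever $b$ supplies.

In a canonical word the blocks ending in a letter $\ge q$ come first. Every
opening bracket in them is closed at once by its partner in the block, and the
later blocks contain no closing bracket. So $m_{p,q}$ counts the blocks $ab$
with $a\le p$ and $b\ge q$. For $1\le p<q\le n$, the number
\[
m_{p,q}-m_{p-1,q}-m_{p,q+1}+m_{p-1,q+1}
\]
is therefore $1$ if $pq$ is a block and $0$ if not. Hence the class determines
the blocks, and (a) follows.

\textit{Stage~3: The other words pair off.} Given a non-canonical $\pi$, strip
blocks from its front as long as the largest remaining letter is in the first
or second remaining position. We stop at a suffix in which at least two letters
precede the largest one. Swap the two letters immediately before that largest
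letter. This is a move $123\leftrightarrow213$. For the resulting word the
stripping stops at the same place, so the word is non-canonical and the same
operation returns $\pi$. Each class thus consists of one canonical word and a
number of pairs, which proves (b).
\end{proof}

\section{Final Remarks \& Open Questions}\label{sec:open}

The proofs above leave a few natural directions unexplored.

\begin{enumerate}
\item The restrictions on least permutations used for Theorem~\ref{thm:P5} do
not depend on admissibility. Can a few more rules like \eqref{eqn:rule} give an
equally short proof of the full classification in~\cite{Kus13}?

\item The authors of~\cite{LPRW} asked for a more direct, possibly bijective,
proof of Theorem~\ref{thm:P4}. Ours is direct, but it is recursive. It also
shows that for $n\ge2$ exactly $\binom{n-2-j}{\floor{n/2}-1}$ members of the
class have $n$ in position $n-2j$. Is there a simple non-recursive bijection
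with lattice paths that displays this statistic?

\item Stage~2 of the proof of Theorem~\ref{thm:P5} sorts every member of the
class, but makes no attempt to save moves. How far is it from a shortest route
to the identity?
\end{enumerate}

\end{document}
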